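\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{On the order and the spacing of the Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frobenius conjectured that the labeling of the Markov numbers by fractions $\frac pq\in[0,1]$ is injective. We determine the order of the Markov numbers completely for the labels that lie within $c/\log q$ of another rational number of bounded denominator. The order is given by explicit linear forms, there are no ties, and the range in which this rule holds is optimal up to the value of $c$. In particular, the labeling is injective on an explicit set containing $\gg N^2/\log N$ labels with $q\le N$. We also show that there are only finitely many ties among labels whose continued fractions have bounded length.

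We then study the spacing. Every interval $[x,\,x(1+C(\log\log x)^4/\log x)]$ with $x$ large contains a Markov number. Moreover, every positive real number is approximated by infinitely many ratios $m/m'$ of Markov numbers with error $O((\log\log m)^5/(\log m)^3)$. In both statements the power of the logarithm is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The positive integer solutions of
\[
x^2+y^2+z^2=3xyz
\]
are the \emph{Markov triples}, and their entries $1,2,5,13,29,34,\dots$ are the \emph{Markov numbers}. Markov \cite{M} showed that they describe the part of the Lagrange spectrum below $3$. The \emph{uniqueness conjecture} of Frobenius \cite{F} asserts that a Markov triple is determined, up to order, by its largest entry. It is known when that entry is prime and in some related cases \cite{Ba,Bu}, and a computer verification up to $10^{500000}$ is reported in \cite{TZ}. The book \cite{A} gives the history.

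\subsection{The ordering problem}
Let
\[
D=\{(q,p)\in\Z^2\mid 0\le p\le q,\ q\ge1\}.
\]
A point of $D$ with coprime coordinates will be called a \emph{label}, and we identify it with its slope $\frac pq$. The Farey tree assigns a Markov number $m_v=m_{q,p}$ to each label $v=(q,p)$, starting with $m_{1,0}=1$, $m_{1,1}=2$, $m_{2,1}=5$. The uniqueness conjecture says that this assignment is injective.

Lee, Li, Rabideau and Schiffler \cite{LLRS} asked how to tell from two labels which Markov number is the larger one. They answered this when the segment joining the labels has slope outside $(-\frac54,-\frac87)$. Their answer contains Aigner's monotonicity conjectures, for which see also \cite{RS,LPTV,Mc}. Gaster \cite{G} shrank the interval to the optimal one, whose endpoints are $-1.2416\cdots$ and $-1.1432\cdots$. In \cite{LLRS} the function $m$ is also extended to all of $D$, where its values are called \emph{Markov distances}, and the extension is conjectured to be injective.

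These results do not cover pairs of labels that are joined by a segment of intermediate slope, and every counterexample to uniqueness would be such a pair. Bugeaud, Reutenauer and Siksek \cite{BRS} settled the order of the numbers $m_{q,1}$ and $m_{q,q-1}$, that is, of the Fibonacci and Pell numbers on the two outer branches of the tree.

A second part of the problem is how far apart neighbors in the order can be. By work of Zagier \cite{Z} and McShane and Rivin \cite{MR}, see also \cite{O,Ri},
\begin{equation}\label{eq count}
\#\{\text{labels } v\mid m_v\le x\}=c_0(\log x)^2+O(\log x\,\log\log x),\qquad c_0=0.1807\cdots.
\end{equation}
So the mean spacing of the numbers $\log m_v$ with $m_v$ near $x$ has order $1/\log x$.

\subsection{Main results}
Let $u=(b,a)$ be a label and let $v=(q,p)\in D$ be a point off the line $\R u$. Choose a label $w$ on the same side of this line as $v$ such that $(u,w)$ is a basis of $\Z^2$. Write $v=iu+jw$, so that $j=|bp-aq|$, and put
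\begin{equation}\label{eq L}
L_u(v)=i\log\lambda+j\log\zeta,\qquad
\lambda=\frac{3m_u+\sqrt{9m_u^2-4}}2,\qquad
\zeta=\frac{3(m_{u+w}-\lambda^{-1}m_w)}{\sqrt{9m_u^2-4}}.
\end{equation}
We shall see that $L_u$ does not depend on $w$. It is a linear function on each side of $\R u$. Our first theorem solves the ordering problem near rational slopes.

\begin{thm}\label{thm order}
There is an effectively computable absolute constant $C$ with the following property. Let $N\ge3$, and let $v=(q,p)$ and $v'=(q',p')$ be distinct points of $D$ with $q,q'\le N$. Suppose that there are labels $u=(b,a)$ and $u'=(b',a')$ such that
\begin{equation}\label{eq hyp}
0<|bp-aq|\le\frac{q}{C(bb')^2\log N},\qquad
0<|b'p'-a'q'|\le\frac{q'}{C(bb')^2\log N}.
\end{equation}
Then $|\log(m_v/m_{v'})|\ge N^{-C(bb')^2}$. In particular $m_v\ne m_{v'}$. Moreover,
\[
m_v<m_{v'}\quad\text{if and only if}\quad L_u(v)<L_{u'}(v').
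\]
\end{thm}

\begin{example}\label{ex}
With $\phi=\frac{1+\sqrt5}2$ we have
\[
L_{(1,0)}(q,p)=q\log\phi^2+p\log\frac{3\phi}{\sqrt5},\qquad
L_{(1,1)}(q,p)=q\log\frac{3(2+\sqrt2)}4+p\log\frac{2(2+\sqrt2)}3 .
\]
The level lines of these forms have the two critical slopes mentioned above. The first form orders all points with $q\le N$ and $1\le p\le q/(C\log N)$ correctly. For arbitrarily large $N$ it fails to do so in the range $1\le p\le q/\log N$; see Remark \ref{rem sharp}. Thus the dependence on $N$ in \eqref{eq hyp} is optimal.
\end{example}

A \emph{tie} is a pair of distinct labels with the same Markov number. The \emph{length} of a label $\frac pq=[0;a_1,\dots,a_r]$ is the number $r$ in its shortest continued fraction. Up to a bounded error, it is the number of turns on the path to $m_{q,p}$ in the Markov tree.

\begin{corollary}\label{cor unique}\
\begin{itemize}
\item[(a)] There is an effectively computable absolute constant $C'$ such that, for every $K\ge1$, the function $m$ is injective on the set of all $(q,p)\in D$ with $q\ge3$ and
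\[
0<|bp-aq|\le \frac q{C'K^4\log q}\quad\text{for some label $(b,a)$ with $b\le K$.}
\]
\item[(b)] A finite union of lines contains only finitely many ties.
\item[(c)] If $\frac pq$ and $\frac{p'}{q'}$ form a tie and $q$ exceeds an effectively computable constant, then their lengths add up to at least $\frac12\log\log q$. Hence, for each $r$, there are only finitely many ties among the labels of length at most $r$.
\end{itemize}
\end{corollary}

For fixed $K$ and large $N$, the set in (a) contains $\gg N^2/\log N$ labels with $q\le N$, whereas a line contains $O(N)$. We do not prove the uniqueness conjecture. Theorem \ref{thm order} makes an assumption on both points, so it does not exclude a tie between a label in this set and an arbitrary label.

Our second theorem concerns the spacing of the whole sequence.

\begin{thm}\label{thm gaps}
Let $I\subset(0,1)$ be a nonempty open interval.
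\begin{itemize}
\item[(a)] There is a constant $C_I$ such that, for every sufficiently large $x$, some Markov number $m$ with a label in $I$ satisfies
\[
x<m<x\Bigl(1+C_I\frac{(\log\log x)^4}{\log x}\Bigr).
\]
\item[(b)] For every $y\in\R$ there are a constant $C_{I,y}$ and infinitely many pairs $m,m'$ of Markov numbers with labels in $I$ such that
\[
0<\log\frac m{m'}-y<C_{I,y}\frac{(\log\log m)^5}{(\log m)^3}.
\]
\end{itemize}
\end{thm}

Part (a), together with the case $y=0$ of part (b), gives the following.

\begin{corollary}
Let $M_1<M_2<\cdots$ be the Markov numbers. Then
\[
\frac{M_{n+1}}{M_n}-1\ll\frac{(\log\log M_n)^4}{\log M_n}\ \text{ for all large $n$},
\qquad
\frac{M_{n+1}}{M_n}-1\ll\frac{(\log\log M_n)^5}{(\log M_n)^3}\ \text{ for infinitely many $n$}.
\]
\end{corollary}

Part (a) says that no gap exceeds the mean spacing by more than a power of $\log\log x$. It is thus an analogue for Markov numbers of Cram\'er's conjecture on primes, up to the value of that power. To deduce it from \eqref{eq count} one would need the error term $O((\log\log x)^4)$. The exponent $3$ in part (b) is optimal for almost every $y$; see Remark \ref{rem three}. Since $I$ is arbitrary, the theorem also shows that the Markov numbers in any two subtrees of the Markov tree interlace almost at the scale of the mean spacing.

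\subsection{Ingredients for the proofs}
Up to a very small error, $\log 3m_v$ is a norm of $v$. Writing Markov numbers as traces of products of two nonnegative symmetric matrices, we show that this norm is exponentially close to $L_u$ near the direction $u$. The difference $L_u(v)-L_{u'}(v')$ is a linear form in four logarithms. We prove that it never vanishes for $v\ne v'$, without assuming uniqueness for $m_u$ or $m_{u'}$. Baker's theory then shows that it dominates the error.

For the spacing we work just outside the range of Theorem \ref{thm order}. The values of $L_u$ alone are of little use here, because the ratio of its coefficients might be too well approximable by rationals. However, the direction $u$ is approached by a sequence of cones on each of which the norm is almost linear, and the corrections to $L_u$ form a geometric progression. In part (a) we choose the cone whose correction moves the ratio a prescribed distance away from its rational approximation. In part (b) we use the correction itself to cancel the error in a first approximation of $y$. This can be done very accurately, since the correction is a linear form whose coefficients have a quadratic irrational ratio.

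Section \ref{sect matrices} contains the matrix estimate, and Section \ref{sect forms} studies the forms $L_u$. Theorem \ref{thm order} and Corollary \ref{cor unique} are proved in Section \ref{sect order}. After two lemmas on lattice points in Section \ref{sect lattice}, we prove Theorem \ref{thm gaps} in Section \ref{sect gaps}. Section \ref{sect surfaces} extends part (a) to simple closed geodesics on hyperbolic surfaces.

Several of the tools are due to others. The use of traces goes back to Frobenius and Cohn \cite{C}, the near additivity of $\operatorname{arcosh}(3m/2)$ to Zagier \cite{Z}, and the norm to McShane and Rivin \cite{MR} and Fock \cite{Fo}. The forms $L_u$ describe its one-sided tangents, which are computed in \cite{H,G,O}. Doan, Li and Nguyen \cite{DLN} used the nearly polygonal shape of the unit ball to bound the multiplicity of a Markov number $m$ by $O((\log\log 3m)^2)$. Comparing two recurrence sequences by means of logarithmic forms is the method of Baker and Davenport \cite{BD}, and Lemma \ref{lem primitive} is a version of an argument of Erd\H os \cite{E}.

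\section{Relation to matrix products}\label{sect matrices}

\subsection{The labeling}
We recall some standard facts; see \cite[Chapter 3]{A} and \cite{LLRS}. The labeling extends to all primitive vectors of $\Z^2$. It satisfies $m_{-v}=m_v$ and $m_{1,0}=m_{0,1}=m_{1,-1}=1$. Put $t_v=3m_v$. For every basis $(u,w)$ of $\Z^2$ we have
\begin{equation}\label{eq rules}
t_{w+u}+t_{w-u}=t_ut_w,\qquad t_u^2+t_w^2+t_{u+w}^2=t_ut_wt_{u+w}.
\end{equation}
By the first rule, the three values $t_u,t_w,t_{u+w}$ determine all others. The entries of a Markov triple are pairwise coprime, and every Markov number is congruent to $1$ or $2$ modulo $4$.

Let $G\subset\mathrm{GL}_2(\Z)$ be the stabilizer of the set $\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. This is a dihedral group of order $12$. It preserves $m$, and every orbit of nonzero lattice points meets $D$ exactly once.

For primitive $v_0$ define $\ell(v_0)>0$ by $t_{v_0}=2\cosh\ell(v_0)$, and put $\ell(kv_0)=k\ell(v_0)$ for $k\ge1$. The Markov distance at $v=kv_0$ is $m_v=m_{v_0}\sinh\ell(v)/\sinh\ell(v_0)$ by \cite[Lemma 6.2]{LLRS}. The reader may take this as the definition. It gives $3m_v=2\coth\ell(v_0)\sinh\ell(v)$, and therefore
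\begin{equation}\label{eq logm}
\log 3m_v=\ell(v)+O(e^{-2\ell(v_0)}).
\end{equation}

\subsection{The constants of a basis}
Let $(u,w)$ be a basis of $\Z^2$, and put
\[
\lambda=e^{\ell(u)},\qquad \Delta=t_u^2-4,\qquad \kappa=t_u^2/\Delta .
\]
Then $\lambda-\lambda^{-1}=\sqrt\Delta$ is irrational. The first rule in \eqref{eq rules} is a linear recurrence for $t_{w+nu}$, whose solution is
\begin{equation}\label{eq binet}
t_{w+nu}=\zeta\lambda^n+\bar\zeta\lambda^{-n}\quad(n\in\Z),\qquad
\zeta=\frac{t_{u+w}-\lambda^{-1}t_w}{\sqrt\Delta},\qquad
\bar\zeta=\frac{\lambda t_w-t_{u+w}}{\sqrt\Delta}.
\end{equation}
The numbers $\zeta$ and $\bar\zeta$ are conjugate in $\Q(\sqrt\Delta)$. Using the second rule we find
\begin{equation}\label{eq norm}
\zeta+\bar\zeta=t_w,\qquad \zeta\bar\zeta=\kappa>1,
\end{equation}
so both are positive. Let $L_{u,w}$ be the linear form with $L_{u,w}(u)=\log\lambda$ and $L_{u,w}(w)=\log\zeta$. Replacing $w$ by $w+nu$ replaces $\zeta$ by $\zeta\lambda^n$ and leaves this form unchanged. Hence \eqref{eq L} is independent of $w$.

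\begin{lemma}\label{lem matrix}
Let $(u,w)$ be a basis of $\Z^2$.
\begin{itemize}
\item[(a)] For all integers $i,j\ge0$, not both zero,
\[
i\,\ell(u)+j\log\zeta\ \le\ \ell(iu+jw)\ \le\ i\,\ell(u)+j\,\ell(w).
\]
\item[(b)] If $t_{w+u}\ge t_{w-u}$, or equivalently $\zeta\ge\bar\zeta$, then $0\le\ell(w)-\log\zeta\le 44\,(t_ut_w)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $v=iu+jw$ is primitive. The matrices
\[
A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}\zeta&\sqrt{\kappa-1}\\ \sqrt{\kappa-1}&\bar\zeta\end{pmatrix}
\]
have determinant $1$, and the traces of $A,B,AB$ are $t_u,t_w,t_{u+w}$. By the Cayley--Hamilton theorem and \eqref{eq rules}, the pairs $(A,AB)$ and $(AB,B)$ have the same property for the bases $(u,u+w)$ and $(u+w,w)$. Iterating along the Euclidean algorithm, we find a product $W$ of $i$ factors $A$ and $j$ factors $B$ with trace $t_v$. Its spectral radius is $e^{\ell(v)}$.

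The entries of $A$ and $B$ are nonnegative, so the spectral radius is at least $W_{11}\ge\lambda^i\zeta^j$. Both matrices are symmetric, so their operator norms are $e^{\ell(u)}$ and $e^{\ell(w)}$. This gives the upper bound.

(b) The two conditions are equivalent because $t_{w+u}-t_{w-u}=(\zeta-\bar\zeta)\sqrt\Delta$. The eigenvalue $\mu=e^{\ell(w)}$ of $B$ is at least $\zeta$ by (a), and it satisfies
\[
(\mu-\zeta)(\mu-\bar\zeta)=\kappa-1=\frac4{t_u^2-4}\le\frac{36}{5t_u^2}.
\]
We have $\zeta\ge t_w/2$ and $\mu-\bar\zeta=\zeta-\mu^{-1}\ge(t_w-1)/2\ge t_w/3$. Therefore
\[
\log\frac\mu\zeta\le\frac{\mu-\zeta}{\zeta}\le\frac{216}{5\,t_u^2t_w^2}.\qedhere
\]
\end{proof}

For $u=(1,0)$ and $w=(0,1)$ we have $\ell(u)=\ell(w)=\log\phi^2=0.962\cdots$ and $\zeta=3\phi/\sqrt5>1$. So part (a) gives
\begin{equation}\label{eq growth}
0.96\,q\le\ell(q,p)\le2q\qquad\text{for all }(q,p)\in D.
\end{equation}
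In particular, the only primitive vectors with $m_v=1$ are the six that define $G$.

\section{The linear forms}\label{sect forms}

We first show that $L_u$ is a very good approximation near the direction $u$.

\begin{lemma}\label{lem approx}
Let $u=(b,a)$ be a label and let $v=(q,p)\in D$. Suppose that $j=|bp-aq|$ is nonzero and that $T=q/j\ge4b$.
\begin{itemize}
\item[(a)] There is a label $w_0$ with first coordinate at most $b$ such that $(u,w_0)$ is a basis and $v=i_0u+jw_0$ with $0\le i_0\le q$.
\item[(b)] We have $\log3m_v=L_u(v)+O(qe^{-T})$, with an absolute implied constant.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $w$ that form a basis with $u$ and lie on the side of $v$ make up one class modulo $\Z u$. If such a vector has first coordinate $q_w\ge1$, then its slope is $\frac ab\pm\frac1{bq_w}$. The sign is $+$ if $\frac ab=0$ and $-$ if $\frac ab=1$. Hence $w\in D$.

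Let $w_0$ be the member of the class with first coordinate in $[1,b]$. Comparing first coordinates in $v=i_0u+jw_0$ proves (a).

For (b), let $w$ be the member of the class for which $v=iu+jw$ with $0\le i<j$. Its first coordinate exceeds $T-b$, and $T-b\ge\max(3b,\frac34T)$. Thus $w_0=w-nu$ for some $n>0$, and \eqref{eq growth} gives
\[
\ell(w)>2b\ge\ell(w_0),\qquad \ell(w)\ge0.72\,T.
\]
The constants of the basis $(u,w)$ satisfy $\zeta\ge\bar\zeta$, since otherwise $t_{w_0}-t_w=(\lambda^n-1)(\bar\zeta-\zeta\lambda^{-n})$ would be positive. Lemma \ref{lem matrix} now yields
\[
0\le\ell(v)-L_u(v)\le j\,(\ell(w)-\log\zeta)\ll je^{-2\ell(w)}\le qe^{-T}.
\]
Finally, write $v=kv_0$ with $v_0$ primitive. Then $k$ divides $j$, so the first coordinate of $v_0$ is at least $T$. The error in \eqref{eq logm} is therefore $O(e^{-T})$.
\end{proof}

The next lemma says that the analogue of the uniqueness conjecture holds for the linear forms, with no restriction on the bases.

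\begin{lemma}\label{lem distinct}
Let $(u,w)$ and $(u',w')$ be bases of $\Z^2$. Let $v=iu+jw$ and $v'=i'u'+j'w'$ be lattice points with $j,j'\ge1$. If $L_{u,w}(v)=L_{u',w'}(v')$, then $v'\in Gv$.
\end{lemma}

\begin{proof}
We mark the constants of the second basis by primes. The hypothesis is
\begin{equation}\label{eq equal}
\lambda^i\zeta^j=\lambda'^{\,i'}\zeta'^{\,j'}.
\end{equation}

\emph{Step 1. We have $m_u=m_{u'}$ and $j=j'$.} By \eqref{eq norm}, the two sides of \eqref{eq equal} have norms $\kappa^j$ and $\kappa'^{\,j'}$ in their respective quadratic fields. If the fields coincide, these norms are equal. If not, the common value in \eqref{eq equal} is rational, and both norms are equal to its square. So $\kappa^j=\kappa'^{\,j'}$ in either case.

In lowest terms, the numerator and denominator of $\kappa=9m_u^2/(9m_u^2-4)$ differ by $4$ or by $1$. Two $k$-th powers of positive integers with $k\ge2$ never differ by $4$ or by $1$. Hence $\kappa$ is not a proper power of a rational number, and neither is $\kappa'$. By unique factorization, $\kappa=\kappa'$ and $j=j'$. Thus $m_u=m_{u'}$. We call this number $m$, and note that $\lambda=\lambda'$ and $\Delta=\Delta'$.

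\emph{Step 2. The quotient $\eta=\zeta/\zeta'$ is a power of $\lambda$.} It is positive and has norm $1$. It is an algebraic integer, because $\eta^j=\lambda^{i'-i}$. Write $\eta=(h+r\sqrt\Delta)/2$ with $h\in\Z$ and $r\in\Q$, so that
\begin{equation}\label{eq pell}
h^2-\Delta r^2=4.
\end{equation}
We have $r\sqrt\Delta=\eta-\bar\eta=(\zeta\bar\zeta'-\bar\zeta\zeta')/\kappa$. Substituting \eqref{eq binet} gives
\[
r=\frac{m_{u+w}\,m_{w'}-m_w\,m_{u'+w'}}{m^2}.
\]
An odd prime factor of $m$ does not divide $\Delta=9m^2-4$, so by \eqref{eq pell} it does not divide the reduced denominator of $r$. If $m$ is even, then $m\equiv2\pmod4$. The four Markov numbers in the numerator are then odd, hence congruent to $1$ modulo $4$, and the numerator is divisible by $4$. This proves that $r\in\Z$.

By \eqref{eq pell} we have $h\equiv3mr\pmod 2$, so $\eta=\frac12(h-3mr)+r\lambda$ lies in $\Z[\lambda]$. Choose $n\in\Z$ such that $\eta_0=\eta\lambda^{-n}$ satisfies $1\le\eta_0<\lambda$. Since $\eta_0\in\Z[\lambda]$ has norm $1$, the number $\eta_0-\eta_0^{-1}$ is an integer multiple of $\sqrt\Delta$. It lies in $[0,\sqrt\Delta)$, so it vanishes. Thus $\eta=\lambda^n$.

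\emph{Step 3. Conclusion.} Replace $w'$ by $w'+nu'$ and $i'$ by $i'-nj$. Then $\zeta=\zeta'$, and \eqref{eq equal} gives $i=i'$. Let $g\in\mathrm{GL}_2(\Z)$ send $(u,w)$ to $(u',w')$, so that $gv=v'$. By Step 1 and \eqref{eq binet}, the functions $t$ and $t\circ g$ agree at $u$, $w$ and $u+w$. Hence they agree at every primitive vector. In particular $g$ permutes the six vectors with Markov number $1$, which means that $g\in G$.
\end{proof}

\section{Proof of Theorem \ref{thm order}}\label{sect order}

We use the following case of the theorem of Baker and W\"ustholz. Here $\operatorname{ht}$ denotes the absolute logarithmic Weil height.

\begin{thm}[\cite{BW}]\label{thm BW}
There is an effectively computable absolute constant $C_0$ with the following property. Let $\alpha_1,\dots,\alpha_4\neq1$ be positive real algebraic numbers that generate a field of degree at most $4$, and let $A_k\ge\max(\operatorname{ht}(\alpha_k),|\log\alpha_k|,1)$. Let $n_1,\dots,n_4$ be integers of absolute value at most $N$, where $N\ge3$. If $\Lambda=\sum n_k\log\alpha_k$ is nonzero, then
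\[
\log|\Lambda|\ge-C_0A_1A_2A_3A_4\log N .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm order}]
We take $C\ge4$, so that Lemma \ref{lem approx} applies to $(u,v)$ and to $(u',v')$. Put $\Lambda=L_u(v)-L_{u'}(v')$. Distinct points of $D$ lie in distinct orbits of $G$, so $\Lambda\ne0$ by Lemma \ref{lem distinct}.

In the bases of Lemma \ref{lem approx}(a) we have
\[
\Lambda=i_0\log\lambda+j\log\zeta-i_0'\log\lambda'-j'\log\zeta',
\]
with coefficients of absolute value at most $N$. By \eqref{eq norm}, the numbers $\lambda$ and $\zeta$ are roots of the integer polynomials
\[
X^2-t_uX+1\qquad\text{and}\qquad\Delta X^2-\Delta t_{w_0}X+t_u^2 .
\]
By \eqref{eq growth}, the coefficients of these polynomials are at most $e^{O(b)}$ in absolute value. So we may take $A_k=O(b)$ for $\lambda$ and $\zeta$, and likewise $A_k=O(b')$ for $\lambda'$ and $\zeta'$. Theorem \ref{thm BW} gives
\[
|\Lambda|\ge N^{-C_1(bb')^2}
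\]
with an effectively computable absolute constant $C_1$. On the other hand, Lemma \ref{lem approx}(b) and \eqref{eq hyp} give
\[
\log(m_v/m_{v'})=\Lambda+O\bigl(N^{1-C(bb')^2}\bigr).
\]
If $C$ is large enough, the error is at most $|\Lambda|/2$, and $|\Lambda|/2\ge N^{-C(bb')^2}$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor unique}]
Suppose that $m_{q,p}=m_{q',p'}$ for distinct points of $D$, and put $N=\max(q,q')$. By \eqref{eq logm} and \eqref{eq growth},
\begin{equation}\label{eq comparable}
\min(q,q')\ge0.48\,N-O(1).
\end{equation}

(a) If $q,q'\ge3$, then \eqref{eq comparable} gives $\log N\ll\log\min(q,q')$. So for $C'$ large, any two such points in the given set satisfy \eqref{eq hyp}. This contradicts Theorem \ref{thm order}.

(b) A line with infinitely many labels is parallel to a label $(b,a)$, and $bp-aq$ is a nonzero constant on it. Hence, for a suitable $K$, all but finitely many of the labels on the given lines lie in the set of part (a). By \eqref{eq comparable}, each remaining label belongs to only finitely many ties.

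(c) Let $N$ be large, so that $q,q'>N/3$. Put $K_0=C\log N$ and $K_{k+1}=K_k^5$. We claim that, whenever $K_{k+1}\le N/3$, the interval $(K_k,K_{k+1}]$ contains the denominator of a convergent of $\frac pq$ or of $\frac{p'}{q'}$.

Suppose not. Let $\frac ab$ and $\frac{a'}{b'}$ be the last convergents of the two fractions with denominators at most $K_k$. The following convergents have denominators greater than $K_{k+1}$. Hence
\[
0<|bp-aq|\le\frac q{K_k^5}\le\frac q{C(bb')^2\log N},
\]
and similarly for $\frac{p'}{q'}$. This contradicts Theorem \ref{thm order} and proves the claim.

The intervals are disjoint, and there are $(1+o(1))\log\log N/\log5$ of them. Since $\log5<2$, the result follows.
\end{proof}

\section{Lattice points in thin parallelograms}\label{sect lattice}

For a positive integer $s$, an \emph{$s$-box} is a set $\{z+ke+le'\mid k,l\in\Z,\ 0\le k,l<s\}$, where $z\in\Z^2$ and $(e,e')$ is a basis of $\Z^2$.

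\begin{lemma}\label{lem box}
Let $\tau\in\R$ and $H,h>0$. Suppose that there are coprime integers $P,Q$ with
\[
1\le Q\le\frac Hs,\qquad \frac{2s}H\le|Q\tau-P|\le\frac hs.
\]
Then, for all $j_0,Y\in\R$, the parallelogram $\{(i,j)\in\R^2\mid |j-j_0|\le H,\ |i+\tau j-Y|\le h\}$ contains an $s$-box.
\end{lemma}

\begin{proof}
Put $f(i,j)=i+\tau j$, $e=(-P,Q)$ and $\theta=f(e)$. Complete $e$ to a basis by a vector $e'=(i',j')$. After adding a multiple of $e$ to $e'$, we may assume that $|f(e')|\le|\theta|/2$. Since $|\theta j'-Qf(e')|=1$, we get
\[
|j'|\le\frac1{|\theta|}+\frac Q2\le\frac Hs.
\]
Thus $e$ and $e'$ both satisfy $|j|\le H/s$ and $|f|\le h/s$. If $z_0$ is the center of the parallelogram, then the parallelogram contains $z_0+xe+x'e'$ for all real $x,x'$ with $|x|,|x'|\le s/2$. These points include an $s$-box.
\end{proof}

\begin{lemma}\label{lem primitive}
Let $R$ be sufficiently large and $s=\lceil\log R\rceil$. In any $s$-box contained in $[-R^2,R^2]^2$, more than half of the points are primitive.
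\end{lemma}

\begin{proof}
The entries of $e$ and $e'$ are at most $2R^2$ in absolute value. In the basis $(e,e')$, the box is therefore a product of two sets of $s$ consecutive integers of absolute value at most $4R^4$.

The number of its points that are divisible by a prime $\pi\le s$ is at most
\[
\sum_{\pi\le s}\Bigl(\frac s\pi+1\Bigr)^2\le0.46\,s^2+O(s\log s).
\]
At most $s$ points have second coordinate $0$. Every other second coordinate has at most $\log(4R^4)/\log s$ prime factors greater than $s$, and each of these divides at most one first coordinate. So there are at most $0.46\,s^2+O(s^2/\log s)$ points that are not primitive.
\end{proof}

\section{Proof of Theorem \ref{thm gaps}}\label{sect gaps}

Fix a basis $(u,w)$ with constants $\lambda,\zeta,\kappa$. For the theorem we take $u$ to be a label in $I$, but the constructions work for any basis. Implied constants may depend on the basis, and in part (b) also on $y$. We write $(i,j)$ for the vector $iu+jw$, and we put
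\[
L=L_{u,w},\qquad\tau=\frac{\log\zeta}{\log\lambda},\qquad
w_n=w+nu,\qquad\eps_n=(\kappa-1)\zeta^{-2}\lambda^{-2n}.
\]
Let $S_n$ be the cone spanned by $w_n$ and $w_{n+1}$. It is given by $nj\le i\le(n+1)j$, and its points are
\begin{equation}\label{eq ab}
v=aw_n+bw_{n+1},\qquad a=(n+1)j-i\ge0,\quad b=i-nj\ge0,\quad a+b=j.
\end{equation}
These cones converge to the ray through $u$. So for large $n$, all primitive vectors in $S_n$ are labels in $I$.

\begin{lemma}\label{lem second}
For $n$ large and every nonzero lattice point $v=aw_n+bw_{n+1}$ of $S_n$,
\[
\ell(v)=L(v)+\eps_n(a+\lambda^{-2}b)+O(j\eps_n^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq binet} and \eqref{eq norm} we have $t_{w_n}=Z+\kappa/Z$ with $Z=\zeta\lambda^n$. Since $\operatorname{arcosh}(t/2)=\log t-t^{-2}+O(t^{-4})$, it follows that
\[
\ell(w_n)=\log Z+(\kappa-1)Z^{-2}+O(Z^{-4})=L(w_n)+\eps_n+O(\eps_n^2).
\]
The basis $(w_n,w_{n+1})$ satisfies the hypothesis of Lemma \ref{lem matrix}(b) for large $n$, because $t_{w_{n+1}-w_n}=t_u$ is constant. That lemma gives
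\[
\ell(v)=a\,\ell(w_n)+b\,\ell(w_{n+1})+O(b\eps_n^2).
\]
It remains to substitute the first formula and to use $\eps_{n+1}=\lambda^{-2}\eps_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm gaps}(a)}
We show that for every large $R$ there is a primitive vector $v$, lying in a cone $S_n$ with $n\gg\log R$, such that
\begin{equation}\label{eq goal}
\ell(v)=R+O\bigl((\log R)^4/R\bigr).
\end{equation}
In view of \eqref{eq logm}, part (a) then follows on taking $R=\log3x+C_2(\log\log x)^4/\log x$ with a large constant $C_2$.

By \eqref{eq ab}, the main term in Lemma \ref{lem second} is
\[
\bigl(\log\lambda-(1-\lambda^{-2})\eps_n\bigr)\,i+\bigl(\log\zeta+\eps_n+(1-\lambda^{-2})n\eps_n\bigr)\,j .
\]
We write it as $\sigma_n(i+\tau_nj)$. As $n\to\infty$,
\begin{equation}\label{eq taun}
\sigma_n\to\log\lambda,\qquad\tau_n-\tau\sim\frac{1-\lambda^{-2}}{\log\lambda}\,n\eps_n .
\end{equation}
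Thus $\tau_n-\tau$ is eventually positive and tends to $0$, and the ratio of consecutive terms tends to $\lambda^{-2}$.

Put
\[
s=\lceil\log R\rceil,\qquad H=\frac{R\log\lambda}{30s^2},\qquad h=\frac{7\lambda^2s^2}H.
\]
By Dirichlet's theorem there are coprime integers $P,Q$ with $1\le Q\le H/s$ and $|Q\tau-P|\le s/H$. Let $n$ be the largest index with $\tau_n-\tau\ge3s/(QH)$. For large $R$ this index exists and is large, so
\begin{equation}\label{eq push}
\frac{3s}H\le Q(\tau_n-\tau)\le\frac{6\lambda^2s}H .
\end{equation}
Consequently
\[
\frac{2s}H\le|Q\tau_n-P|\le\frac hs ,
\]
and Lemma \ref{lem box} applies to $\tau_n$.

Since $1\le Q\le H/s$, the estimates \eqref{eq taun} and \eqref{eq push} give $s^2/H^2\ll n\lambda^{-2n}\ll s/H$. For large $R$ we deduce that
\[
s\ll n\le\frac{2s}{\log\lambda},\qquad\eps_n\ll\frac1H .
\]

Let $\Pi$ be the parallelogram of Lemma \ref{lem box} for $\tau_n$, with
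\[
Y=\frac R{\sigma_n},\qquad j_0=\frac Y{n+\frac12+\tau_n}.
\]
Then $R/(3s)\le j_0\ll R/s$. Every point of $\Pi$ satisfies
\[
\bigl|i-(n+\tfrac12)j\bigr|\le h+(n+\tfrac12+\tau_n)H\le h+2nH\le h+\frac{2R}{15s}\le\frac{j_0-H}2\le\frac j2 .
\]
Hence $\Pi\subset S_n$, and the points of $\Pi$ have coordinates $O(R)$. By Lemmas \ref{lem box} and \ref{lem primitive}, $\Pi$ contains a primitive vector $v$. Lemma \ref{lem second} gives
\[
\ell(v)=R+O(h)+O\Bigl(\frac R{sH^2}\Bigr)=R+O\Bigl(\frac{s^4}R\Bigr),
\]
which is \eqref{eq goal}.\qed

\subsection{Proof of Theorem \ref{thm gaps}(b)}
The number $\tau$ is irrational, because $\lambda$ has norm $1$ and $\zeta$ has norm $\kappa>1$. Let $P/Q$ be a convergent of $\tau$ with $Q$ large, so that $|Q\tau-P|<1/Q$. We construct one pair of labels $v,v'$ for each such convergent.

\emph{Step 1. The difference $e=v-v'$.} Let $k$ be the integer with $3\le Qy/\log\lambda-k<4$. Choose integers $i_e,J$ with $Qi_e+PJ=k$ and $Q\le J<2Q$, and put $e=(i_e,J)$. Then $i_e=O(Q)$ and $|i_e+\tau J-k/Q|<2/Q$. Hence the remainder $\rho=y-L(e)$ satisfies
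\[
\frac{\log\lambda}Q<\rho<\frac{6\log\lambda}Q .
\]

\emph{Step 2. The cone.} We want the correction term in Lemma \ref{lem second} to be close to $\rho$. Put $T_n=\rho/\eps_n$. These numbers form a geometric progression with ratio $\lambda^2>2$, so at most one of them lies in $[J,2J]$. Therefore we can choose $j_0\in\{1.1J,\,1.4J\}$ at distance at least $0.1J$ from all of them. Define $n$ by $T_n<j_0<T_{n+1}$. Then $T_n\asymp Q$, so
\begin{equation}\label{eq n}
\eps_n\asymp Q^{-2},\qquad n=\frac{\log Q}{\log\lambda}+O(1).
\end{equation}
The real numbers
\[
a_0=\frac{T_{n+1}-j_0}{\lambda^2-1},\qquad b_0=\frac{j_0-T_n}{1-\lambda^{-2}}
\]
satisfy $a_0+\lambda^{-2}b_0=T_n$, $\ a_0+b_0=j_0$ and $a_0,b_0\gg Q$.

\emph{Step 3. The vectors.} Since $\lambda^{-2}$ is a quadratic irrational, there is a $\gamma\in(0,1)$ such that $|Q'\lambda^{-2}-P'|\ge\gamma/Q'$ for all integers $P'$ and $Q'\ge1$. Put
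\[
s=\lceil\log Q\rceil,\qquad H=cQ,\qquad h=\frac{2s^2}{\gamma H},
\]
where $c>0$ is a small constant. Dirichlet's theorem gives coprime integers $P',Q'$ with $1\le Q'\le\gamma H/(2s)$ and $|Q'\lambda^{-2}-P'|\le h/s$. By the choice of $\gamma$, we also have $|Q'\lambda^{-2}-P'|\ge2s/H$. So Lemma \ref{lem box} provides an $s$-box of pairs $(a,b)$ with
\begin{equation}\label{eq target}
|b-b_0|\le H,\qquad T_n+h\le a+\lambda^{-2}b\le T_n+3h .
\end{equation}
These pairs satisfy $|a-a_0|\le H+3h$. If $c$ is small enough, then for large $Q$ they have $a,b>0$ and $1.05J\le a+b\le1.45J$.

The vectors $v=aw_n+bw_{n+1}$ form an $s$-box, and so do their translates $v'=v-e$. All of them have coordinates $(i,j)$ of size $O(Q\log Q)$. By Lemma \ref{lem primitive} with $R=Q$, more than half of each box is primitive. Hence we can choose $(a,b)$ so that $v$ and $v'$ are both primitive.

\emph{Step 4. The estimate.} The vector $v'=(i',j')$ satisfies $0.05J\le j'\le0.45J$ and $i'\ge nJ-O(Q)\ge2nj'$. So it lies in a cone $S_{n'}$ with $n'\ge2n$. Since $\eps_{2n}\asymp\eps_n^2\asymp Q^{-4}$, Lemma \ref{lem second} gives
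\[
\ell(v')=L(v')+O(Q^{-3}),\qquad
\ell(v)=L(v)+\eps_n(a+\lambda^{-2}b)+O(Q^{-3}).
\]
We subtract, and use $L(e)=y-\eps_nT_n$ and \eqref{eq logm}. This gives
\[
\log\frac{m_v}{m_{v'}}-y=\eps_n(a+\lambda^{-2}b-T_n)+O(Q^{-3}).
\]
By \eqref{eq target}, the first term on the right lies between $\eps_nh$ and $3\eps_nh$, and $\eps_nh\asymp(\log Q)^2/Q^3$. For large $Q$, the left side is therefore positive and of order $(\log Q)^2/Q^3$. Finally $\log m_v\asymp nJ\asymp Q\log Q$, so
\[
\frac{(\log Q)^2}{Q^3}\asymp\frac{(\log\log m_v)^5}{(\log m_v)^3}.
\]
Letting $Q$ tend to infinity completes the proof.\qed

\begin{remark}\label{rem sharp}
Apply this construction to $u=(1,0)$, $w=(0,1)$ and $y=0$, so that $(i,j)=(q,p)$. We obtain labels with $m_v>m_{v'}$, although $L_u(v)-L_u(v')=-\rho<0$. Both satisfy $q/p\ge n$, and the larger of their first coordinates is $N\asymp Q\log Q$. Since $\log\lambda=0.962\cdots<1$, equation \eqref{eq n} gives $n>\log N$ for large $Q$. Thus the ordering rule of Theorem \ref{thm order} fails infinitely often with $C=1$.
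\end{remark}

\begin{remark}\label{rem three}
By \eqref{eq count}, there are $O(k\log k)$ Markov numbers $m$ with $k\le\log m<k+1$. Fix $\delta>0$ and a bounded interval. Consider the points $y$ of this interval that lie within $(\log m)^{-3-\delta}$ of some $\log(m/m')$ with $m$ in that range. They form a set of measure $O(k^{-1-\delta}(\log k)^2)$. By the Borel--Cantelli lemma, almost every $y$ has only finitely many approximations of this quality. So the exponent $3$ in Theorem \ref{thm gaps}(b) cannot be increased.
\end{remark}

\section{A comment on hyperbolic surfaces}\label{sect surfaces}

The proof of Theorem \ref{thm gaps}(a) does not use the integrality of the Markov numbers. It therefore gives the following more general statement.

\begin{thm}
Let $X$ be a complete orientable hyperbolic surface of finite area and positive genus. There is a constant $C_X$ such that, for all large $R$, the interval $[R,\,R+C_X(\log R)^4/R]$ contains the length of a simple closed geodesic on $X$.
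\end{thm}

\begin{proof}
Either $X$ is a once-punctured torus, or it contains a one-holed torus with geodesic boundary. Let $\beta\ge0$ be the boundary length of this torus, with $\beta=0$ for a puncture. Its interior simple closed geodesics correspond to the pairs $\pm v$ of primitive vectors. Write $2\ell(v)$ for their lengths and put $t_v=2\cosh\ell(v)$.

By the Fricke identities (see \cite{Go}), the first rule in \eqref{eq rules} still holds, and the second becomes
\[
t_u^2+t_w^2+t_{u+w}^2+d=t_ut_wt_{u+w},\qquad d=2\cosh(\beta/2)-2\ge0.
\]
So \eqref{eq binet} and \eqref{eq norm} hold with $\kappa=(t_u^2+d)/(t_u^2-4)>1$. The proof of Lemma \ref{lem matrix}(a) is unchanged. Part (b) of that lemma holds whenever $t_u,t_w\ge3$, with $11(4+d)$ in place of $44$.

The proofs of Lemma \ref{lem second} and of \eqref{eq goal} use no other properties of $t$. Hence \eqref{eq goal} holds for this function $\ell$, and the theorem follows after rescaling $R$.
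\end{proof}

\end{document}
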